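\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ftheorem}{Theorem}
\renewcommand{\theftheorem}{\Alph{ftheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{fexample}[ftheorem]{Example}
\newtheorem{fremark}[ftheorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\V}{\mathbb V}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\out}{\mathsf{out}}
\newcommand{\IC}{\mathsf{IC}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ann}{\operatorname{Ann}}
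\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Discrete series in the exotic Deligne-Langlands correspondence
via stable conormal vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ciubotaru and Kato that identifies
the exotic Deligne-Langlands parameters of the discrete series of the affine
Hecke algebra of type $C_n$ with generic unequal parameters. Casselman's
criterion for an irreducible module follows from a stability condition on a
single conormal vector of its orbit. We construct such a vector by adding
the rows and columns of a Young diagram one at a time. The argument also
reproves the existence and uniqueness of these discrete series.
\end{abstract}

\section*{Introduction}

This paper concerns the discrete series of the affine Hecke algebra
$\HH_{n,m}$ of type $C_n$, with parameter $q^m$ at the two end nodes of the
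affine diagram and $q$ at the others. Throughout, $q>1$, and the real number
$m$ is \emph{generic}, that is, $m\notin\frac12\Z$.

Write $m+j-i$ in the box in row $i$ and column $j$ of a partition $\sigma$
of $n$. The numbers $q^e$, for $e$ running over the entries, are the
coordinates of a central character $s_\sigma$. By the work of Opdam \cite{O}
and Opdam-Solleveld \cite{OS}, these are the positive real central
characters that carry discrete series, and each carries one. On the other
hand, Kato's exotic Deligne-Langlands correspondence \cite{K} (eDL below)
attaches an irreducible module $L_{(a,X)}$ to each orbit in a vector space
$\V^a$, where $a=(s_\sigma,-1,q^m,q)$. A point of $\V^a$ is a pair $X=(x,v)$,
consisting of an endomorphism $x$ of degree one of a graded space
$E=\bigoplus_{e\in m+\Z}E_e$ and a vector $v\in E_m$. The orbit of the
discrete series is in general not the dense one. Ciubotaru and Kato found it
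by an algorithm $\sigma\mapsto\out(\sigma)$, which we recall in
\S\ref{sec:alg}. Our aim is a new proof of their main theorem.

\begin{ftheorem}[= Theorem \ref{t:main}; Ciubotaru-Kato \cite{CK}]\label{A}
For every partition $\sigma$ of $n$, the module $L_{(a,X_{\out(\sigma)})}$ is
a discrete series. No other irreducible $\HH_{n,m}$-module with central
character $s_\sigma$ is tempered.
\end{ftheorem}

The difficulty is that the standard module of $X_{\out(\sigma)}$ is usually
not tempered, so its bad weights must be shown to disappear in the
irreducible quotient. In \cite{CK}, this is done by a sequence of inductions
starting from the ladder modules. They use the induction theorem and the
multiplicity formula of \cite{K}, the closure order on orbits, and the
normality of quiver orbit closures \cite{ADK}. Uniqueness is taken from
\cite{O,OS}. We know of no other proof in the literature.

We replace all of these tools by the following criterion. For a graded space
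$A$, put $\theta(A)=\sum_e e\dim A_e$. A conormal vector to the orbit of
$(x,v)$ is a pair $(y,\phi)$, with $y$ of degree $-1$ and $\phi\in E_m^*$,
such that $yx-xy=v\phi$.

\begin{ftheorem}[= Proposition \ref{p:crit} and Corollary \ref{c:char}]
\label{B}
The module $L_{(a,X)}$ is a discrete series if and only if $X=(x,v)$ has a
conormal vector $(y,\phi)$ such that, for graded subspaces $A,B\subset E$
preserved by $x$ and $y$,
$$0\ne A\subset\ker\phi\ \Longrightarrow\ \theta(A)>0,\qquad
v\in B\ne E\ \Longrightarrow\ \theta(E/B)<0.$$
\end{ftheorem}

Theorem \ref{A} needs only the ``if'' part, which follows from the standard
bound on the singular support of a proper direct image. What remains is
linear algebra: formula (\ref{eq:step}) produces the required $(x,y,v,\phi)$,
and the Jordan form of $x$ turns out to be the output of the algorithm.
Uniqueness then comes from counting orbits.

\begin{fexample}[$\sigma=(1^2)$]
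Let $b_0,b_1$ be a basis of $E$, of degrees $m,m-1$. Up to signs, the
construction gives the following data. Maps and vectors not listed are zero.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$m$ & $(-\infty,1/2)$ & $(1/2,1)$ & $(1,\infty)$\\
\hline
$(x,v)$ & $xb_1=b_0$ & $xb_1=b_0,\ v=b_0$ & $v=b_0$\\
\hline
$(y,\phi)$ & $\phi=b_0^*$ & $0$ & $yb_0=b_1$\\
\hline
\end{tabular}
\end{center}
In each column, the inequalities of Theorem \ref{B} cut out exactly the
stated interval.
\end{fexample}

\begin{fremark}[Earlier work]
The algorithm is that of \cite{CK}, and its cutting of $\sigma$ into strips
goes back to Slooten \cite{Sl}. The condition in Theorem \ref{B} is stability
in the sense of King \cite{Ki} and Nakajima \cite{N}, for the framed quiver
of type $A_\infty$ and the parameter $\log_qs_\sigma$. Bounding singular
supports by flags that are preserved by both $x$ and $y$ is an idea of
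Lusztig \cite[\S13]{L}. The closest precedent we know for Theorem \ref{B} is
the link between stability and the weights of modules over quiver Hecke
algebras, in the work of Tingley-Webster \cite{TW} and in Webster's steadied
quotients \cite{W1,W2}. The quiver varieties that occur here are known to be
points (see \cite{FS,DS}), and stable modules in different chambers are
related by reflection functors (see \cite{BK}). We use none of these results
on quivers. What we add is the application of stability to Casselman's
criterion in the eDL correspondence, the recursion (\ref{eq:step}), and its
comparison with $\out(\sigma)$.
\end{fremark}

The paper is arranged as follows. In \S1 we state the two results on Hecke
algebras that we quote: the eDL correspondence, and the Langlands
classification (needed only for uniqueness). In \S2 we prove the criterion,
quoting three basic properties of singular supports. Theorem \ref{A} is
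proved in \S3, and the converse of the criterion is deduced in \S4.

\section{Preliminaries}

\subsection{The algebra $\HH_{n,m}$}

Let $G=Sp(2n,\C)$, with diagonal torus $T$, Weyl group $W$, and positive
roots $\epsilon_i\pm\epsilon_j$ $(i<j)$ and $2\epsilon_i$. The algebra
$\HH_{n,m}$ is the specialization at $\vec q=(-1,q^m,q)$ of the
three-parameter algebra of \cite{K}. It contains $R(T)$, and its center is
$R(T)^W$. We set $\HH_{0,m}=\C$. Put $\varpi_j=\epsilon_1+\dots+\epsilon_j$.
A module with positive real central character is \emph{tempered} if all its
generalized $R(T)$-weights $\chi\in T$ satisfy
$\langle\varpi_j,\chi\rangle\le1$ for $1\le j\le n$. It is a \emph{discrete
series} if all these inequalities are strict.

A \emph{segment} is a nonempty set of real numbers
$[\alpha,\beta]=\{\alpha,\alpha+1,\dots,\beta\}$. For a segment $I$, let
$\mathsf{St}_I$ be the twist of the Steinberg module of the affine Hecke
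algebra of $GL(\#I)$ with central character $(q^e)_{e\in I}$. The next
statement is part of the Langlands classification (\cite{E},
\cite[Theorem 2.2.4]{So}), with the tempered modules of type $\mathsf A$
written out as in \cite{Z,KL}.

\begin{theorem}\label{t:Lang}
Let $I_1,\dots,I_k$ be segments with positive midpoints, listed by weakly
decreasing midpoint. Let $\pi$ be an irreducible tempered
$\HH_{n_0,m}$-module, where $n_0+\sum\#I_i=n$. The $\HH_{n,m}$-module induced
from $\mathsf{St}_{I_1}\boxtimes\dots\boxtimes\mathsf{St}_{I_k}\boxtimes\pi$
has a unique irreducible quotient. This quotient determines $\pi$ and the
multiset $\{I_i\}$.
\end{theorem}

A \emph{dimension vector} is a finitely supported function
$d:m+\Z\to\Z_{\ge0}$. If $\sum_ed(e)=n$, let $s_d\in T$ have $d(e)$
coordinates equal to $q^e$. For a partition $\sigma$, let $d_\sigma(e)$ be
the number of its boxes with entry $e$, so that $s_\sigma=s_{d_\sigma}$.
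Since a Young diagram is determined by the lengths of its diagonals,
$d_\sigma$ determines $\sigma$.

\subsection{Irreducible modules and their weights}

Fix $d$, and put $s=s_d$, $a=(s,\vec q)$ and $G(s)=Z_G(s)$. Let $V_1=\C^{2n}$
and $\V=V_1\oplus V_1\oplus\wedge^2V_1$. The subspace $\V^a$ is the sum of
the eigenspaces of $s$ on these three summands for the eigenvalues $-1$,
$q^m$ and $q$, respectively. For a complete isotropic flag
$\F=(\F_1\subset\dots\subset\F_n)$ in $V_1$, the sum of the positive weight
spaces of $\V$ for the Borel subgroup fixing $\F$ is
\begin{equation}\label{eq:Vplus}
\V^+_\F=\F_n\oplus\F_n\oplus\sum_{j=1}^n\F_j\wedge\F_j^\perp .
\end{equation}
The variety
$$F^a=\{(\F,X):\ s\F=\F,\ X\in\V^a\cap\V^+_\F\}$$
is smooth, and its projection $\mu$ to $\V^a$ is proper. For $\chi\in T$, let
$\mu_\chi$ be the restriction of $\mu$ to the open and closed subset
$F^a_\chi$ on which
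\begin{equation}\label{eq:wt}
\langle\varpi_j,\chi\rangle=\det(s|_{\F_j})^{-1}\qquad(1\le j\le n).
\end{equation}

\begin{theorem}[{\cite[Theorems 4.10, 10.2]{K}, \cite[\S8.6]{CG}}]
\label{t:eDL}
The irreducible $\HH_{n,m}$-modules with central character $s$ are in
bijection with the $G(s)$-orbits on $\V^a$. If $L_{(a,X)}$ corresponds to the
orbit $\OO$ of $X$, then $\chi$ is a weight of $L_{(a,X)}$ if and only if a
shift of $\IC(\OO)$ is a direct summand of $(\mu_\chi)_*\C$.
\end{theorem}

The second sentence is part of the construction. The module $L_{(a,X)}$ is
the multiplicity space of $\IC(\OO)$ in $\mu_*\C$, and $R(T)$ acts through
Chern characters of line bundles, hence with a single generalized weight on
the contribution of each $F^a_\chi$. The normalization (\ref{eq:wt}) is that
of \cite{CK}, in which the Steinberg module has weight $s^{-1}$.

\subsection{Marked partitions}

Let $E_e\subset V_1$ be the $q^e$-eigenspace of $s$, and let
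$E=\bigoplus_{e\in m+\Z}E_e$. As $2m\notin\Z$, we have $V_1=E\oplus E^*$, the
two summands have no eigenvalue in common, and $q$ is not an eigenvalue on
$\wedge^2E$ or $\wedge^2E^*$. Writing $\End_k(E)$ for the endomorphisms of
degree $k$, we get
$$G(s)=\prod_eGL(E_e),\qquad \V^a=\End_1(E)\oplus E_m .$$

A \emph{marked partition} $\tau$ is a multiset of segments in $m+\Z$ in which
each $e$ occurs $d(e)$ times, with a mark on some of the segments containing
$m$. It defines $X_\tau=(x,v)\in\V^a$ up to conjugacy. The operator $x$ has a
homogeneous Jordan basis, with one block
$u_\alpha\mapsto u_{\alpha+1}\mapsto\dots\mapsto u_\beta\mapsto0$, where
$\deg u_e=e$, for each segment $[\alpha,\beta]$. The vector $v$ is the sum of
the vectors $u_m$ of the marked blocks. We write $I\lhd I'$ if
$\min I\le\min I'\le\max I\le\max I'$.

Let $p(d)$ be the number of unmarked $\tau$ of dimension vector $d$. Thus
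$p(0)=1$, and we set $p=0$ on functions with a negative value. We need only
the easy half of the known classification of orbits (\cite{K}; see also
\cite{AH}).

\begin{lemma}\label{l:orbits}
The number of $G(s)$-orbits on $\V^a$ is at most
$\sum_\sigma p(d-d_\sigma)$, where $\sigma$ runs over partitions of all
sizes, including the empty one.
\end{lemma}

\begin{proof}
Choosing a homogeneous Jordan basis and rescaling its blocks, we bring any
$(x,v)$ to the form $X_\tau$. Suppose that two marked members of $\tau$
satisfy $I\lhd I'$. Let $h$ send the basis vector of degree $e$ of the block
$I'$ to that of the block $I$, for $e\in I\cap I'$, and kill all other basis
vectors. Then $1-h\in G(s)$ commutes with $x$ and erases the mark on $I$. So
we may assume that the marked segments are pairwise incomparable. They all
contain $m$, so they can be listed as $[\alpha_i,\beta_i]$ with
$\alpha_1<\dots<\alpha_k\le m\le\beta_k<\dots<\beta_1$. These are the sets of
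entries of the diagonal hooks of a partition $\sigma$, and the unmarked
segments have dimension vector $d-d_\sigma$.
\end{proof}

\section{A bound on weights}

\subsection{Stable quadruples}

In this subsection $c$ is a real number, and $E$ is any finite-dimensional
space graded by $c+\Z$.

\begin{definition}
A \emph{quadruple based at $c$} consists of $x\in\End_1(E)$,
$y\in\End_{-1}(E)$, $v\in E_c$, and a linear form $\phi$ vanishing on $E_e$
for $e\ne c$, such that
\begin{equation}\label{eq:mm}
yx-xy=v\phi .
\end{equation}
Here $v\phi$ is the operator $u\mapsto\phi(u)v$. A subspace is
\emph{invariant} if it is graded and preserved by $x$ and $y$. With
$\theta(A)=\sum_ee\dim A_e$, the quadruple is \emph{stable} if
\begin{itemize}
\item[(S1)] $\theta(A)>0$ for every nonzero invariant $A\subset\ker\phi$;
\item[(S2)] $\theta(E/B)<0$ for every proper invariant $B$ containing $v$.
\end{itemize}
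\end{definition}

Grade $E^*$ by placing $(E_e)^*$ in degree $-e$. Then $(x^t,-y^t,\phi,v)$ is
a quadruple on $E^*$ based at $-c$, which we call the \emph{dual}. Taking
annihilators exchanges (S1) and (S2), so duality preserves stability.

\subsection{The criterion}

We recall three properties of the singular support $SS$ of a complex of
sheaves on a manifold \cite[Propositions 5.1.3, 5.3.2, 5.4.4]{KS}.
\begin{enumerate}
\item It is local, is unchanged by shifts, and can only shrink on passing to
a direct summand.
\item For the constant sheaf on a closed submanifold, it is the conormal
bundle.
\item If $f$ is a proper map of manifolds and $(X,\xi)\in SS(f_*\C)$, then
$\xi\circ d_zf=0$ for some $z\in f^{-1}(X)$.
\end{enumerate}

\begin{proposition}\label{p:crit}
If $X=(x,v)\in\V^a$ extends to a stable quadruple $(x,y,v,\phi)$ based at
$m$, then $L_{(a,X)}$ is a discrete series.
\end{proposition}

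\begin{proof}
Define a linear form on $\V^a$ by $\xi(x_1,v_1)=\tr(yx_1)+\phi(v_1)$. For
$g\in\End_0(E)$, equation (\ref{eq:mm}) gives
$$\xi([g,x],gv)=\tr\bigl(g(xy-yx+v\phi)\bigr)=0 .$$
So $\xi$ is conormal at $X$ to the orbit $\OO$ of $X$. Near $X$, the complex
$\IC(\OO)$ is a shift of the constant sheaf on $\OO$, and hence
$(X,\xi)\in SS(\IC(\OO))$.

Let $\chi$ be a weight of $L_{(a,X)}$. By Theorem \ref{t:eDL},
$(X,\xi)\in SS((\mu_\chi)_*\C)$. Therefore $\xi$ kills the image of $d\mu$ at
some point $(\F,X)\in F^a_\chi$. Varying $X$ with $\F$ fixed, we see that
this image contains $U=\V^a\cap\V^+_\F$. Thus
\begin{equation}\label{eq:U}
X\in U,\qquad\xi(U)=0 .
\end{equation}

Put $A_j=\F_j\cap E$ and $B_j=\F_j^\perp\cap E$. These graded subspaces form
a chain
$$A_1\subset\dots\subset A_n=B_n\subset\dots\subset B_1 .$$
Since $\F_j$ is $s$-stable, we have $\F_j=A_j\oplus\Ann B_j$ and
$\F_j^\perp=B_j\oplus\Ann A_j$, with annihilators taken in $E^*$. So
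(\ref{eq:Vplus}) gives
$$U=\Bigl(\End_1(E)\cap\sum_DD\otimes\Ann D\Bigr)\oplus(E_m\cap A_n),$$
where $D$ runs over the chain. The first condition in (\ref{eq:U}) now shows
that $x$ preserves every $D$ and that $v\in A_n$. The second shows that
$\phi(A_n)=0$ and that $y$ preserves every $D$, because
$\tr(y\circ(u\otimes f))=f(yu)$.

Hence $A_j$ and $B_j$ are invariant, $A_j\subset\ker\phi$, and $v\in B_j$.
Moreover $\dim A_j+\dim E/B_j=j>0$. By (\ref{eq:wt}) and stability,
$$\log_q\langle\varpi_j,\chi\rangle=-\theta(A_j)+\theta(E/B_j)<0
\qquad(1\le j\le n).\qedhere$$
\end{proof}

\section{The parameters of the discrete series}

\subsection{The algorithm}\label{sec:alg}

Let $c\notin\frac12\Z$. A \emph{tableau with corner $c$} is a Young diagram,
possibly empty, with the entry $c+j-i$ in row $i$ and column $j$. If it is
nonempty, its greatest entry $\beta$ occurs only at the end of the first row,
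and its least entry $\alpha$ only at the end of the first column. Also
$\alpha+\beta\ne0$. Remove the first row if $\alpha+\beta>0$, and the first
column if $\alpha+\beta<0$. What is left is a tableau with corner $c-1$ or
$c+1$, respectively.

Iterating, we cut the tableau into \emph{strips} $S_1,\dots,S_N$. We call each
strip a \emph{row} or a \emph{column} according to the rule that removed it,
even if it has only one box. Words such as ``first'' and ``before'' will
refer to the order of removal. The \emph{foot} and the \emph{head} of a strip
are its boxes with the least and the greatest entry. Its \emph{level} is the
mean of the corners just before and just after its removal. So a row of level
$\ell$ has foot entry $\ell+\frac12$, and a column of level $\ell$ has head
entry $\ell-\frac12$. Two facts are immediate from the rule.

\begin{itemize}
\item[(T1)] The successive corners form a walk from $c$ with steps $\pm1$,
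and the strips of level $\ell$ are its crossings of $\ell$. Hence they are
alternately rows and columns, beginning with a row if $\ell<c$ and with a
column if $\ell>c$.
\item[(T2)] The head entries of the successive rows strictly decrease, and
the foot entries of the successive columns strictly increase. If $S_t$ is a
row with head entry $\beta$, then $\beta+e>0$ for each entry $e$ of
$S_t\cup\dots\cup S_N$. If $S_t$ is a column with foot entry $\alpha$, then
$\alpha+e<0$ for each such $e$.
\end{itemize}

\begin{algorithm}[{\cite[\S3.2]{CK}}]\label{al}
Regard the partition $\sigma$ as a tableau with corner $m$.
\begin{enumerate}
\item For each level, let $R_1,R_2,\dots$ be its rows and $C_1,C_2,\dots$ its
columns, in order of removal. By (T2), this is also the order of strictly
decreasing length. The entries of $C_j\cup R_j$ form a segment, where a
missing strip counts as empty. These segments, over all levels and all $j$,
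are the segments of $\out(\sigma)$.
\item Mark provisionally each segment that contains $m$ and has positive sum.
Then erase the mark of each $I$ such that $I\lhd I'$ for another
provisionally marked segment $I'$.
\end{enumerate}
\end{algorithm}

The sets $L_k^\pm$ of \cite{CK} are the rows and the columns of level
$m+k-\frac12$.

\begin{example}
Let $\sigma=(4,3,3,2,1)$ and $2<m<\frac52$. The strips are the rows
$[m,m+3]$, $[m-1,m+1]$, $[m-2,m]$, the column $[m-4,m-3]$, and the row
$\{m-2\}$. The last three have level $m-\frac52$. So $\out(\sigma)$ consists
of $[m,m+3]$, $[m-1,m+1]$, $[m-4,m]$ and $\{m-2\}$, with a mark on the first.
\end{example}

\begin{theorem}\label{t:main}
Let $\sigma$ be a partition of $n$, and let $a=(s_\sigma,\vec q)$. Then
$L_{(a,X_{\out(\sigma)})}$ is a discrete series. It is the only irreducible
tempered $\HH_{n,m}$-module with central character $s_\sigma$.
\end{theorem}

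We construct a stable quadruple in \S\ref{sec:constr}, find its orbit in
\S\ref{sec:orbit}, and conclude in \S\ref{sec:proof}.

\subsection{The quadruple of a tableau}\label{sec:constr}

\begin{proposition}\label{p:constr}
Let $\sigma$ be a tableau with corner $c$. Let $E$ be the vector space with
the boxes of $\sigma$ as a basis, graded by their entries. There is a stable
quadruple on $E$, based at $c$, with the following properties.
\begin{itemize}
\item[{\rm(a)}] The map $x$ sends each box that is not a head to the box of
the same strip with the next entry, and it kills the heads of rows. It sends
the head of a column $C$ to a sum, with signs $\pm1$, of the feet of the rows
that come immediately before and after $C$ among the strips of its level.
\item[{\rm(b)}] For $k\ge0$, the vector $y^kv$ is, up to sign, the foot of
the first row of level $c-k-\frac12$.
\item[{\rm(c)}] For $k\ge0$, the form $\phi y^k$ is, up to sign, the
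coordinate at the head of the first column of level $c+k+\frac12$.
\end{itemize}
Terms referring to a strip that does not exist are zero.
\end{proposition}

\begin{proof}
We use induction on the number of boxes, the empty case being trivial.
Transposing $\sigma$ and negating its entries exchanges rows with columns and
heads with feet, negates levels, and keeps the order of removal. Under this
operation, passing to the dual quadruple preserves (a) and exchanges (b) with
(c). So we may assume that the first strip is a row, with boxes
$r_c,\dots,r_\beta$ indexed by their entries. Let $R$ be their span.

Let $(x',y',v',\phi')$ be the quadruple of the remaining tableau. It is based
at $c-1$, on a space $E'$ with $E=E'\oplus R$ and $E'_\beta=0$. Put
$r_{\beta+1}=0$. For $u\in E'$ and $0\le i\le\beta-c$, define
\begin{equation}\label{eq:step}
\begin{aligned}
xu&=x'u-\phi'(u)\,r_c,\qquad & xr_{c+i}&=r_{c+i+1},\qquad & v&=r_c,\\
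yu&=y'u, & yr_{c+i}&=(x')^iv', & \phi&=\phi'y.
\end{aligned}
\end{equation}
Note that $y$ maps $E$ into $E'$, and that $yv=v'$.

\smallskip\noindent\emph{The relation.} We have
\begin{equation}\label{eq:int}
yx=x'y .
\end{equation}
On $E'$, this is the relation $y'x'-v'\phi'=x'y'$. On $r_e$ with $e<\beta$,
it holds by definition. On $r_\beta$, both sides lie in $E'_\beta=0$. It
follows that $xy=x'y-r_c\phi'y=yx-v\phi$, which is (\ref{eq:mm}).

\smallskip\noindent\emph{Properties {\rm(a)--(c)}.} The new row is the first
strip of level $c-\frac12$. By (c) for $E'$, the form $\phi'$ is, up to sign,
the coordinate at the head of the next strip of that level. This gives (a).
Property (b) follows from $v=r_c$ and $y^kv=(y')^{k-1}v'$ for $k\ge1$. For
(c), the form $\phi y^k=\phi'(y')^ky$ restricts to $\phi'(y')^{k+1}$ on $E'$.
It vanishes on $R$, because each $(x')^iv'$ lies in the span of the rows, by
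(a) and (b) for $E'$, and $\phi'(y')^k$ kills this span, by (c) for $E'$.

\smallskip\noindent\emph{Condition {\rm(S2)}.} A proper invariant subspace
$B$ containing $v$ contains $R$. So $B=B'\oplus R$ with $B'=B\cap E'$. By
(\ref{eq:step}), $B'$ is preserved by $x'$ and $y'$ and contains $v'$. Hence
$\theta(E/B)=\theta(E'/B')<0$.

\smallskip\noindent\emph{Condition {\rm(S1)}.} Let $A\subset\ker\phi$ be
nonzero and invariant, and put $K=A\cap\ker y$. Since $y$ has degree $-1$,
$$\theta(A)=\theta(K)+\theta(yA)+\dim yA .$$
By (\ref{eq:step}) and (\ref{eq:int}), the subspace $yA\subset E'$ is
preserved by $x'$ and $y'$ and killed by $\phi'$. So $\theta(yA)>0$ unless
$yA=0$. By (\ref{eq:int}) again, $K$ is preserved by $x$, and is therefore a
direct sum of graded Jordan blocks $J$. It suffices to show that
$\theta(J)>0$ for each of them.

If $J\subset E'$, then $xJ\subset E'$ forces $\phi'(J)=0$. Thus $x'J\subset J$
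and $y'J=0$, and $\theta(J)>0$ by (S1) for $E'$. Otherwise, some $u\in J$ of
degree $e\ge c$ has a nonzero coefficient at $r_e$. In degrees at least $c$,
the map $x$ preserves both $E'$ and $R$, so $x^{\beta-e}u\ne0$. The degrees
of $J$ therefore form a segment $[e_0,\beta]$, and
$\theta(J)=\frac12(e_0+\beta)\dim J>0$ by (T2).
\end{proof}

\subsection{The orbit of the quadruple}\label{sec:orbit}

From now on the corner is $m$. We first simplify step 2 of Algorithm
\ref{al}.

\begin{lemma}\label{l:marks}
The marked segments of $\out(\sigma)$ are exactly those of level $m-\frac12$.
\end{lemma}

\begin{proof}
At a level below $m$, the row $R_j$ precedes $C_j$, so $C_j\cup R_j$ has
positive sum by (T2). Likewise the sum is negative at levels above $m$. So
the provisionally marked segments are those of level below $m$ that contain
$m$. Those of level $m-\frac12$ all contain $m$. By (T2) they are strictly
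nested, hence pairwise incomparable for $\lhd$.

Let $I=C\cup R$ be provisionally marked, of level $\ell<m-\frac12$. Let $R^*$
be the last row of level $m-\frac12$ before $R$, and let $I^*=C^*\cup R^*$ be
its segment. By (T2), $\max I<\max I^*$. If $C^*$ is missing, then
$\min I<m=\min I^*$. If not, then $C^*$ comes after $R$, and the walk must
cross $\ell$ upwards between them. So $C$ exists and precedes $C^*$, and
again $\min I<\min I^*$. Thus $I\lhd I^*$, and the mark of $I$ is erased.
Finally, a segment $I^{**}\lhd I$ of level $m-\frac12$ would have both
endpoints less than those of $I^*$, contrary to nestedness. So no mark of
level $m-\frac12$ is erased.
\end{proof}

\begin{proposition}\label{p:orbit}
The pair $(x,v)$ of Proposition \ref{p:constr} is conjugate to
$X_{\out(\sigma)}$.
\end{proposition}

\begin{proof}
By (a), $x$ preserves the span of the strips of each level $\ell$. Fix
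$\ell$. Let $f_j$ be the foot of $R_j$, taken to be zero if there is no such
row, and let $h_j$ be the head of $C_j$. Each strip is linked by $x$ only to
its neighbors in the sequence (T1). So, multiplying the strips by signs one
after another, we may assume that
$$xh_j=f_j-f_{j+1}\quad(\ell<m),\qquad xh_j=f_j-f_{j-1}\quad(\ell>m).$$
If $\ell<m$, replace each box $x^if_j$ of $R_j$ by $x^i(f_j-f_{j+1})$. As
$R_{j+1}$ is shorter than $R_j$, the map $x$ still kills the last of these
vectors. If $\ell>m$, replace each box of $C_j$ by the sum of the boxes with
the same entry in $C_1,\dots,C_j$. These boxes exist because the earlier
columns are longer, and $x(h_1+\dots+h_j)=f_j$.

Both changes of basis are homogeneous and unitriangular, and both give a
Jordan basis whose blocks are the $C_j\cup R_j$. At the level $m-\frac12$,
property (b) gives
$$\pm v=f_1=\sum_j(f_j-f_{j+1}).$$
This is the sum of the new basis vectors of degree $m$ in the blocks of that
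level. The sign is absorbed by $-1\in G(s)$, and Lemma \ref{l:marks}
completes the proof.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

By Propositions \ref{p:constr} and \ref{p:orbit}, the point
$X_{\out(\sigma)}$ extends to a stable quadruple. So
$L_{(a,X_{\out(\sigma)})}$ is a discrete series, by Proposition \ref{p:crit}.

For uniqueness, let $t(d)$ be the number of irreducible tempered modules with
central character $s_d$, with $t(0)=1$. Let $k(d)\in\{0,1\}$ be the number of
partitions $\sigma$ with $d_\sigma=d$. We have just shown that
$t(d)\ge k(d)$ for all $d$.

A segment $I\subset m+\Z$ has nonzero midpoint, so exactly one of $I$ and
$-I$ has positive midpoint. That one determines $I$, since $m+\Z$ and $-m+\Z$
are disjoint. Replacing $I$ by $-I$ in Theorem \ref{t:Lang} does not change
the central character of the induced module. That theorem therefore gives at
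least $\sum_{d'\le d}t(d')p(d-d')$ irreducible modules with central character
$s_d$. By Theorem \ref{t:eDL} and Lemma \ref{l:orbits},
$$\sum_{d'\le d}t(d')\,p(d-d')\ \le\ \sum_{d'\le d}k(d')\,p(d-d').$$
Each term on the left is at least the corresponding term on the right, so the
two sums agree term by term. The term $d'=d$ gives
\begin{equation}\label{eq:count}
t(d)=k(d).
\end{equation}
In particular $t(d_\sigma)=1$, and Theorem \ref{t:main} is proved. \qed

\section{A consequence}

Equation (\ref{eq:count}) holds for every dimension vector. This yields the
converse of Proposition \ref{p:crit}.

\begin{corollary}\label{c:char}
Let $d$ be a nonzero dimension vector, $a=(s_d,\vec q)$, and $X\in\V^a$. The
following are equivalent:
\begin{enumerate}
\item $X$ extends to a stable quadruple;
\item $L_{(a,X)}$ is a discrete series;
\item $L_{(a,X)}$ is tempered;
\item $d=d_\sigma$ for a partition $\sigma$, and $X$ is conjugate to
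$X_{\out(\sigma)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition \ref{p:crit} gives $1\Rightarrow2$, and $2\Rightarrow3$ is clear.
Equation (\ref{eq:count}) and Theorem \ref{t:main} give $3\Rightarrow4$.
Propositions \ref{p:constr} and \ref{p:orbit} give $4\Rightarrow1$.
\end{proof}

\end{document}
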